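\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{tikz}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prmp}{\mathrm{P}_{\!p}}
\newcommand{\Cluster}{\mathcal{C}}
\newcommand{\vel}{\overline{\mathrm{v}}}
\newcommand{\velcrit}{\mathrm{v}_{\mathrm{c}}}
\newcommand{\lambdacrit}{\lambda_{\mathrm{c}}}
\newcommand{\bfnull}{\mathbf{0}}
\newcommand{\OP}{O_{\Prob}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Critically biased random walk on the ladder]{A short proof of the
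$n/\log n$ law for critically biased random walk in a one-dimensional
percolation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"ubbers and Meiners proved that critically biased random walk on the
conditioned ladder percolation of Axelson-Fisk and H\"aggstr\"om travels a
distance of order $n/\log n$ in $n$ steps. We give a short, self-contained
proof, which also shows that this distance divided by $n/\log n$ converges in
probability to a constant.

We cut the ladder into i.i.d.\ blocks with one trap each, estimate two moments
of the time needed to cross a block by means of effective resistances, and
apply Chebyshev's inequality. The same estimates yield the tightness results
of L\"ubbers and Meiners for noncritical biases.

\smallskip
\noindent{\bf Subclass:} MSC 60K37 $\cdot$ MSC 82B43
\end{abstract}

\maketitle

\section{Introduction and main results}

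\subsection{Introduction}

A biased random walk on a percolation cluster gets caught in dead ends that
point in the direction of the bias. Barma and Dhar \cite{BD} predicted that,
as a result, its linear speed vanishes beyond a critical bias. For
supercritical bond percolation on $\Z^d$, Berger, Gantert and Peres \cite{BGP}
and Sznitman \cite{Sz} showed that the speed is positive for weak bias and
zero for strong bias, and Fribergh and Hammond \cite{FH} showed that a single
value separates the two phases. At this value, Dhar and Stauffer \cite{DS}
predicted a displacement of order $n/\log n$.

Axelson-Fisk and H\"aggstr\"om \cite{AHwalk,AHperc} found the same phase
transition in a percolation model on the ladder and computed its critical
bias. Gantert, Meiners and M\"uller \cite{GMM} determined which moments of the
regeneration times of this walk are finite. Building on their work, L\"ubbers
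and Meiners \cite{LM} confirmed the prediction of Dhar and Stauffer for the
ladder model. Their proof establishes the exact order of the tail of the
regeneration times. It treats a single trap by residue calculus, handles the
several traps of a regeneration interval by a coupling with a second walk on a
pruned cluster, and concludes with limit theorems for renewal processes.

The proof given here needs none of these steps. We cut the ladder at the first
open rung after each trap, and count only the time the walk spends in a block
before it first reaches the end of that block. These times are i.i.d., and two
of their moments can be read off from Ohm's law. All remaining time is spent
backtracking. It has bounded mean per block, so Markov's inequality suffices
to discard it on the scale $N \log N$ of the time needed for $N$ blocks. What
is left is the weak law for the St.\ Petersburg game.

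Several ingredients are borrowed. The Markovian structure of the environment,
its decomposition into independent pieces (at other points than ours) and the
use of electrical networks in this model go back to \cite{AHwalk,AHperc}. The
geometric law of the trap lengths, which we derive again, is
\cite[Lemma~3.5]{GMM}. Closest in method is the work of Gantert and Klenke
\cite{GKladder}, who compute the speed on random spanning trees of the ladder
from independent blocks and conductances. The truncation argument is Feller's
\cite{Fe}. Passing from hitting times to positions is standard for
one-dimensional random walk in random environment, where the scale $n/\log n$
appears in the work of Kesten, Kozlov and Spitzer \cite{KKS}.

\subsection{Model description}

The ladder has vertex set $\Z \times \{0,1\}$ and nearest-neighbor edges. We
call the first coordinate $\x(v)$ of a vertex $v$ its \emph{level}, the
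vertical edges \emph{rungs}, and the two horizontal lines \emph{rails}.

Fix $p \in (0,1)$, put $q := 1-p$, and let $\nu$ be the law under which the
edges are open independently with probability $p$. Let $\Omega_{N_1,N_2}$ be
the event that an open path joins the levels $-N_1$ and $N_2$. By
\cite[Theorem~2.1 and Corollary~2.2]{AHperc}, the measures
$\nu(\,\cdot \mid \Omega_{N_1,N_2})$ converge weakly as $N_1,N_2 \to \infty$
to a measure $\Prmp^*$ under which a.s.\ an open path joins $-\infty$ to
$+\infty$. Let $\Cluster$ be the cluster of this path, let $\bfnull := (0,0)$,
and set $\Prmp := \Prmp^*(\,\cdot \mid \bfnull \in \Cluster)$.

For a bias $\lambda>0$, give the edge $\langle u,v \rangle$ the conductance
$c(\langle u,v \rangle) := e^{\lambda(\x(u)+\x(v))}$. Given a configuration
$\omega$, the walk $(Y_n)_{n \in \N_0}$ starts at $\bfnull$. In each step it
picks one of the three edges at its position with probability proportional to
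the conductance, crosses it if it is open, and does not move otherwise. We
write $P_\omega$ and $E_\omega$ for its quenched law and expectation, $\Prob$
and $\E$ for their averages over $\omega$ under $\Prmp$, and
$X_n := \x(Y_n)$. By \cite[Theorem~3.2]{AHwalk}, $X_n/n$ converges a.s.\ to a
constant $\vel$, which is positive if and only if $\lambda < \lambdacrit$,
where
\begin{equation}\label{eq:lambdacrit}
e^{-2\lambdacrit} = \tfrac12 \big(1+2pq-\sqrt{1+4p^2q^2}\,\big).
\end{equation}
We use this result only to give the speed its name. Throughout,
\begin{equation*}
\alpha := \lambdacrit/\lambda
\quad\text{and}\quad
\beta := e^{2\lambda},
\quad\text{so that}\quad
e^{-2\lambdacrit} = \beta^{-\alpha}.
\end{equation*}

\subsection{Main results}

\begin{theorem}\label{Thm:critical}
Let $\lambda=\lambdacrit$. There is a constant $\velcrit \in (0,\infty)$,
depending only on $p$, such that $X_n/(n/\log n) \to \velcrit$ in
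$\Prob$-probability. In particular, whenever $0<a<\velcrit<b<\infty$,
\begin{equation*}
\lim_{n\to\infty} \Prob\big(\tfrac{X_n}{n/\log n} \in [a,b]\big) = 1.
\end{equation*}
\end{theorem}

The last assertion, for some $0<a<b<\infty$, is the main theorem of \cite{LM}.
The convergence to a constant is, to our knowledge, new; a formula for
$\velcrit$ is given in \eqref{eq:constant}. The tail of the time spent in a
trap is not regularly varying \cite{GKtail}, but this does no harm, because
only the truncated mean enters the limit.

With a little more work we also recover the second theorem of \cite{LM}.

\begin{theorem}\label{Thm:noncritical}
The following sequences, indexed by $n \geq 2$, are tight under $\Prob$:
\begin{enumerate}[(a)]
\item $(X_n-n\vel)/\sqrt{n\log n}$ if $\alpha=2$;
\item $(X_n-n\vel)/n^{1/\alpha}$ if $1<\alpha<2$;
\item $X_n/n^{\alpha}$ if $0<\alpha<1$.
\end{enumerate}
\end{theorem}

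Section~\ref{sec:blocks} introduces the blocks, finds their law and states the
key estimate, Proposition~\ref{Prop:moments}. In Section~\ref{sec:proofs} we
deduce the theorems from it, and in Section~\ref{sec:moments} we prove it. The
letter $C$ stands for finite constants that depend only on $p$ and $\lambda$
and may change from one occurrence to the next.

\section{Blocks and crossing times}\label{sec:blocks}

An open path that crosses the stretch between two consecutive open rungs has
to follow one of the rails. This motivates the following definition.

\begin{definition}
A \emph{cell} of length $n \geq 1$ is a configuration of the $2n$ horizontal
edges between the levels $0$ and $n$ and of the rungs at the levels
$1,\ldots,n$, in which only the last rung is open and at least one rail is
entirely open. The cell is \emph{intact} if both rails are entirely open, and
\emph{broken} otherwise. The \emph{depth} of a broken cell is the number of
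edges on its defective rail to the left of the first closed one.
\end{definition}

Let $s$ be the smallest nonnegative level with an open rung. The open rungs
cut the configuration to the right of $s$ into shifted cells. Let
$x_0<x_1<\ldots$ be the levels at which the broken ones end, and let $v_k$ be
the right endpoint of the open rail of the cell ending at $x_k$.

For $k \geq 1$, the $k$th \emph{block} consists of the cells between $x_{k-1}$
and $x_k$, that is, of some intact cells (possibly none) followed by one broken
cell; see Figure~\ref{fig:block}. We write $L_k := x_k-x_{k-1}$ for its length
and $\ell_k$ for the depth of its broken cell. We denote by $\omega_k$ the
block shifted, and reflected if necessary, so that $v_{k-1}$ is moved to
$\bfnull$.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.85]
\draw[densely dotted] (-0.8,0) -- (0,0);
\draw[densely dotted] (9,0) -- (9.8,0);
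\draw[densely dotted] (9,1) -- (9.8,1);
\draw (0,1) -- (9,1);
\draw (0,0) -- (3,0);
\draw[line width=1.8pt] (3,0) -- (6,0);
\draw (8,0) -- (9,0);
\foreach \i in {0,1,3,9} {\draw (\i,0) -- (\i,1);}
\foreach \i in {0,...,9} {\fill (\i,0) circle (2pt); \fill (\i,1) circle (2pt);}
\node[below] at (0,-0.05) {$v_{k-1}$};
\node[below] at (3,-0.05) {$u_k$};
\node[above] at (3,1.05) {$u_k'$};
\node[above] at (9,1.05) {$v_k$};
\node[below] at (5,-0.05) {trap};
\end{tikzpicture}
\end{center}
\caption{A block made of two intact cells and a broken cell of depth
$\ell_k=3$.}
\label{fig:block}
\end{figure}

\begin{lemma}\label{Lem:blocks}
Under $\Prmp$, there are a.s.\ infinitely many blocks, the $\omega_k$,
$k \geq 1$, are i.i.d., $\E[L_1^2]<\infty$, and
\begin{equation*}
\Prmp(\ell_1=m) = (1-e^{-2\lambdacrit})\, e^{-2\lambdacrit m},
\qquad m \in \N_0.
\end{equation*}
Moreover, $\ell_1$ is independent of the triple formed by $L_1-\ell_1$, the
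sequence of intact cells of $\omega_1$, and the choice of the open rail in the
broken cell of $\omega_1$.
\end{lemma}

\begin{proof}
Let $z_n$ be the $\nu$-probability that the levels $0$ and $n$ are joined by
an open path. Count the vertices of level $n$ that are joined to level $0$
within the levels $0,\ldots,n$. Under $\nu$, this number is a Markov chain
absorbed at $0$, whose transition probabilities between the states $1$ and $2$
form the matrix
\begin{equation*}
\begin{pmatrix} pq & p^2 \\ 2pq^2 & p^2(1+2q) \end{pmatrix}.
\end{equation*}
The determinant is $p^3q$ and the eigenvalues are
$\frac p2(1+2pq \pm \sqrt{1+4p^2q^2})$. Let $\theta>p$ be the larger one. Then
$z_{n+1}/z_n \to \theta$ by the Perron--Frobenius theorem, and
$p^2q/\theta = e^{-2\lambdacrit}$ by \eqref{eq:lambdacrit}.

Fix $t \geq 0$ and an event $A \subseteq \{s=t\}$ that depends on finitely
many edges, all within the levels $\leq t$. Let $\Gamma$ be the event that
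level $t$ is followed by given cells $\eta_1,\ldots,\eta_k$ of total length
$n$. The crossing event factorizes at open rungs, so for large $N_1,N_2$,
\begin{equation*}
\nu(A \cap \Gamma \mid \Omega_{N_1,N_2})
= \nu(A \mid \Omega_{N_1,N_2})\, \nu(\eta_1) \cdots \nu(\eta_k)\,
\frac{z_{N_2-t-n}}{z_{N_2-t}}.
\end{equation*}
In the limit, $\Prmp^*(A \cap \Gamma) = \Prmp^*(A)\, Q(\eta_1)\cdots Q(\eta_k)$,
where $Q(\eta) := \theta^{-|\eta|}\nu(\eta)$ and $|\eta|$ is the length of
$\eta$. As $\Omega_{N_1,N_2}$ is increasing, Harris' inequality shows that any
$j$ given rungs are all closed with $\Prmp^*$-probability at most $q^j$. So
there are a.s.\ infinitely many open rungs at positive levels. It follows that
$Q$ is a probability measure, and that the cells to the right of $s$ are
i.i.d.\ with law $Q$ and independent of the configuration up to level $s$. The
latter determines whether $\bfnull \in \Cluster$, so the cells have the same
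law under $\Prmp$.

Since $Q$ charges broken cells and is invariant under reflection, the
$\omega_k$ are i.i.d., each made of a geometric number of intact cells and an
independent broken cell. The intact cell of length $n$ has $Q$-mass
$(p/q)e^{-2\lambdacrit n}$. For $m \geq 0$ and $j \geq 1$, the broken cells
with a prescribed open rail, depth $m$ and length $m+j$ have total $Q$-mass
\begin{equation*}
\theta^{-(m+j)} \cdot pq^{m+j-1} \cdot p^{m+j} \cdot p^m q
= p\, e^{-2\lambdacrit m} (pq/\theta)^j,
\end{equation*}
where the three factors after the power of $\theta$ account for the rungs, the
open rail and the defective rail. This product form gives the remaining
assertions.
\end{proof}

For $k \geq 0$, let $H_k := \inf\{n \in \N_0: X_n=x_k\}$. For $k \geq 1$, let
$B_k := \{v \in \Cluster: x_{k-1} \leq \x(v) < x_k\}$ and define the
\emph{crossing time}
\begin{equation*}
T_k := \#\{n: H_{k-1} \leq n < H_k,\ Y_n \in B_k\}.
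\end{equation*}
Time spent to the left of the block is not counted in $T_k$.

\begin{proposition}\label{Prop:moments}
Let $\lambda>0$.
\begin{enumerate}[(a)]
\item We have $X_n \to \infty$ a.s. For almost every $\omega$ and all
$k \geq 0$, $i \geq 1$,
\begin{equation*}
E_\omega\big[\#\{n \geq H_k: X_n \leq x_k-i\}\big] \leq C\beta^{-i}.
\end{equation*}
\item The pairs $(T_k,\ell_k)$, $k \geq 1$, are i.i.d.\ under $\Prob$.
\item There is a constant $K \in (0,\infty)$ such that, for all $m \in \N_0$,
\begin{equation*}
\big|\E[T_1 \mid \ell_1=m] - K\beta^m\big| \leq C(m+1)
\quad\text{and}\quad
\E[T_1^2 \mid \ell_1=m] \leq C\beta^{2m}.
\end{equation*}
\end{enumerate}
\end{proposition}

This is all we need for Theorem~\ref{Thm:critical}. Parts (a) and (b) of
Theorem~\ref{Thm:noncritical} require a closer look at the uncounted time,
which we postpone to Section~\ref{sec:backtracking}.

\begin{lemma}\label{Lem:backtracking}
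If $\lambda<\lambdacrit$, there is a constant $\mu' \in [0,\infty)$ such that
the sequence $N^{-1/2}\big(H_N-\sum_{k=1}^N T_k-\mu'N\big)$, $N \geq 1$, is
tight under $\Prob$.
\end{lemma}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminaries and notation}

We write $\xi_N=\OP(b_N)$ if the sequence $(\xi_N/b_N)$ is tight. The
difference $H_k-H_{k-1}-T_k$ counts steps spent below level $x_{k-1}$ after
time $H_{k-1}$, so its mean is at most $C$ by
Proposition~\ref{Prop:moments}(a). Markov's inequality and, for the second
relation, Lemma~\ref{Lem:blocks} give
\begin{equation}\label{eq:H and x}
H_N = \sum_{k=1}^N T_k + \OP(N)
\quad\text{and}\quad
x_N = N\E[L_1] + \OP(\sqrt N).
\end{equation}
Proposition~\ref{Prop:moments}(a) also shows that
$D_N := x_N-\min_{n \geq H_N} X_n$ satisfies $D_N=\OP(1)$. We shall pass from
hitting times to positions by the implication
\begin{equation}\label{eq:sandwich}
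H_{N_-} \leq n < H_{N_+}
\quad\Longrightarrow\quad
x_{N_-}-D_{N_-} \leq X_n < x_{N_+}.
\end{equation}
Finally, for $M \in \N$ put $\tilde T_k := T_k \1_{\{\ell_k<M\}}$. These
variables are i.i.d., and by Lemma~\ref{Lem:blocks} and
Proposition~\ref{Prop:moments}(c),
\begin{equation}\label{eq:truncation}
\Prob(\tilde T_k \neq T_k \text{ for some } k \leq N) \leq N\beta^{-\alpha M}
\quad\text{and}\quad
\E[\tilde T_1^2] \leq C \sum_{m<M} \beta^{(2-\alpha)m}.
\end{equation}

\subsection{Proofs of Theorems \ref{Thm:critical} and \ref{Thm:noncritical}}

\begin{proof}[Proof of Theorem \ref{Thm:critical}]
Here $\alpha=1$. Take $M := \lceil \log_\beta(N\log N) \rceil$. By
\eqref{eq:truncation}, the sums $\sum_{k \leq N} T_k$ and
$\sum_{k \leq N} \tilde T_k$ differ with probability at most $1/\log N$, and
the second one has variance at most $CN^2\log N = o((N\log N)^2)$. By
Proposition~\ref{Prop:moments}(c),
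\begin{equation*}
\E[\tilde T_1]
= \sum_{m<M} (1-\beta^{-1})\beta^{-m}\big(K\beta^m+O(m+1)\big)
\sim \kappa \log N,
\qquad\text{where } \kappa := \frac{(1-\beta^{-1})K}{\log\beta}.
\end{equation*}
Chebyshev's inequality and \eqref{eq:H and x} now give
$H_N/(N\log N) \to \kappa$ in probability.

For $\varepsilon \in (0,1)$, let
$N_\pm := \lfloor (1\pm\varepsilon) n/(\kappa\log n) \rfloor$. Then
$H_{N_\pm}/n \to 1\pm\varepsilon$ in probability, so $H_{N_-} \leq n < H_{N_+}$
with probability tending to $1$. The two bounds in \eqref{eq:sandwich}, divided
by $n/\log n$, converge in probability to $(1\mp\varepsilon)\E[L_1]/\kappa$.
As $\varepsilon$ is arbitrary, the theorem holds with
$\velcrit = \E[L_1]/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:noncritical}(c)]
By Proposition~\ref{Prop:moments}(c) and the Paley--Zygmund inequality,
$\Prob(T_1>K\beta^m/4 \mid \ell_1=m)$ is bounded away from $0$ for large $m$.
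Taking the least $m$ with $K\beta^m/4 \geq n$, we find $\delta>0$ such that
$\Prob(T_1>n) \geq \delta n^{-\alpha}$ for large $n$. For $R>0$ and
$N := \lceil Rn^\alpha \rceil$, this gives
\begin{equation*}
\Prob(X_n \geq x_N) \leq \Prob(H_N \leq n) \leq \Prob(T_1 \leq n)^N
\leq e^{-\delta R}.
\end{equation*}
Since $x_N/n^\alpha \to R\,\E[L_1]$ in probability and
$\inf_n X_n>-\infty$ a.s., tightness follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:noncritical}(a) and (b)]
Let $a_N := \sqrt{N\log N}$ if $\alpha=2$ and $a_N := N^{1/\alpha}$ if
$1<\alpha<2$. Fix $\varepsilon \in (0,1)$ and take the least $M$ with
$N\beta^{-\alpha M} \leq \varepsilon$, so that $\beta^M=O(N^{1/\alpha})$. By
\eqref{eq:truncation}, the truncation changes $\sum_{k \leq N} T_k$ with
probability at most $\varepsilon$, and the truncated sum has variance
$O(a_N^2)$. It changes the mean of the sum by
\begin{equation*}
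N\,\E[T_1\1_{\{\ell_1 \geq M\}}] \leq CN\beta^{(1-\alpha)M} \leq C\beta^M
= O(a_N).
\end{equation*}
Hence $\sum_{k \leq N} T_k = N\E[T_1]+\OP(a_N)$ by Chebyshev's inequality.
With Lemma~\ref{Lem:backtracking} we get $H_N=\mu N+\OP(a_N)$, where
$\mu := \E[T_1]+\mu' \in (0,\infty)$.

Let $N_\pm := \lfloor n/\mu \pm Ra_n \rfloor$. The ratios $a_{N_\pm}/a_n$
converge to a limit that does not depend on $R$. Therefore
$\liminf_n \Prob(H_{N_-} \leq n < H_{N_+})$ tends to $1$ as $R \to \infty$,
and \eqref{eq:H and x} and \eqref{eq:sandwich} yield
$X_n = n\E[L_1]/\mu+\OP(a_n)$. In particular $\vel=\E[L_1]/\mu$, and the proof
is complete.
\end{proof}

\section{Proof of the moment estimates for crossing times}\label{sec:moments}

Fix $\omega$. The walk is the random walk on the electrical network
$\Cluster$, in which each closed edge at a vertex is replaced by a loop of the
same conductance. The total conductance at $v$ is
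\begin{equation*}
\pi(v) = Z\beta^{\x(v)}, \qquad\text{where } Z := e^\lambda+1+e^{-\lambda}.
\end{equation*}
Let $G(u,w)$ be the expected number of visits to $w$ by the walk started at
$u$, and let $G(u,B) := \sum_{w \in B} G(u,w)$. We use three textbook facts,
see \cite[Chapters~2 and~3]{LP}.
\begin{enumerate}[(N1)]
\item $G(u,w) \leq G(w,w)$ and $\pi(u)G(u,w)=\pi(w)G(w,u)$.
\item $G(v,v)/\pi(v)$ is the effective resistance from $v$ to infinity. It is
at most the sum of the resistances $1/c(e)$ along any infinite self-avoiding
open path starting at $v$.
\item In a finite connected network, let $\phi$ be the voltage of the unit
current from $u$ to $v$, with $\phi(v)=0$. Then the walk started at $u$ makes
on average $\pi(w)\phi(w)$ visits to $w$ before it hits $v$. No edge carries a
current larger than $1$.
\end{enumerate}

\subsection{Traps and Green function bounds}

Let $r_k$ be the level at which the broken cell of the $k$th block begins. Let
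$u_k$ and $u_k'$ be the vertices of this level on the defective and on the open
rail, respectively. The \emph{trap} of the block is the set, possibly empty,
of the vertices $u_k+(i,0)$, $1 \leq i \leq \ell_k$.

From a vertex of $B_k$ outside the trap, an open self-avoiding path leads to
$+\infty$ without ever stepping left. From a vertex in the trap, there is such
a path once we have walked back to $u_k$. The resistances of all edges within
the levels $\geq x$ add up to at most $C\beta^{-x}$. So (N2) gives
\begin{equation}\label{eq:diagonal}
G(w,w) \leq
\begin{cases}
C\beta^i & \text{if } w=u_k+(i,0) \text{ lies in the trap},\\
C & \text{for all other } w \in B_k.
\end{cases}
\end{equation}
Summing over $w \in B_k$ and using (N1), we obtain
\begin{equation}\label{eq:block}
\sup_{u \in \Cluster} G(u,B_k) \leq C(L_k+\beta^{\ell_k}).
\end{equation}
This also controls second moments. Let $S$ be the number of visits to $B_k$
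during a time interval $[\sigma,\tau)$ whose endpoints are stopping times. Then
\begin{equation*}
S^2 \leq 2\sum_{n \geq 0} \1_{\{\sigma \leq n<\tau,\ Y_n \in B_k\}}\,
\#\{n' \geq n: Y_{n'} \in B_k\},
\end{equation*}
and the Markov property at time $n$ gives Kac's bound
\begin{equation}\label{eq:Kac}
E_\omega[S^2] \leq 2E_\omega[S] \sup_{u \in \Cluster} G(u,B_k)
\leq C(L_k+\beta^{\ell_k})\, E_\omega[S].
\end{equation}

\subsection{Proof of Proposition \ref{Prop:moments}}

\begin{proof}[Proof of (a)]
By \eqref{eq:diagonal} the walk is transient, so $G(u,u)<\infty$ for all
$u \in \Cluster$. By (N1),
\begin{equation*}
G(u,w) \leq \beta^{\x(w)-\x(u)}\, G(u,u),
\end{equation*}
which is summable over all $w$ below any given level. Taking $u=\bfnull$, we
see that $X_n \to \infty$ a.s. The walk can cross a broken cell only along its
open rail, so $Y_{H_k}=v_k$. Now take $u=v_k$, for which $G(u,u) \leq C$ by
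\eqref{eq:diagonal}, and sum over all $w$ with $\x(w) \leq x_k-i$.
\end{proof}

\begin{proof}[Proof of (b)]
Since $Y_{H_k}=v_k$ is determined by $\omega$, the strong Markov property shows
that the pieces of the trajectory between consecutive times $H_k$ are
independent under $P_\omega$.

The cell ending at $x_{k-1}$ is broken, so the two vertices of level $x_{k-1}$
are not joined through lower levels. Every excursion below this level thus
returns to the vertex from which it started, and erasing these excursions
amounts to closing the edges that leave level $x_{k-1}$ to the left. Hence
$T_k$ is distributed under $P_\omega$ as the hitting time of $v_k$ by the walk
started at $v_{k-1}$ in a finite network. This network is the open component of
$v_{k-1}$ in $B_k \cup \{v_k\}$, with loops that keep the total conductance at
each $w \in B_k$ equal to $\pi(w)$. The $P_\omega$-law of $T_k$ is therefore a
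fixed function of $\omega_k$, and (b) follows from Lemma~\ref{Lem:blocks}.
\end{proof}

\begin{proof}[Proof of (c)]
In the finite network just described, send a unit current from $v_0$ to $v_1$,
with voltage $\phi$ and $\phi(v_1)=0$. All of it passes through $u_1'$ and then
runs along the open rail. Up to $u_1'$, it is the unit current from $v_0$ to
the sink $u_1'$ through the intact cells. So the current $I$ through the rung
from $u_1$ to $u_1'$ lies in $[0,1]$ and depends only on the intact cells of
$\omega_1$ and on the choice of the open rail. By Lemma~\ref{Lem:blocks}, $I$
is independent of $\ell_1$. Ohm's law gives
\begin{equation*}
\phi(u_1) = I\beta^{-r_1} + \sum_{x=r_1}^{x_1-1} e^{-\lambda(2x+1)}
= \beta^{-r_1}\Big(I+\frac{1-\beta^{-(x_1-r_1)}}{2\sinh\lambda}\Big).
\end{equation*}
No current enters the trap, so $\phi=\phi(u_1)$ there. By (N3), the trap
contributes to $E_\omega[T_1]$ the amount
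\begin{equation*}
\phi(u_1) \sum_{i=1}^{\ell_1} Z\beta^{r_1+i}
= Z\,\frac{\beta^{\ell_1}-1}{1-\beta^{-1}}
\Big(I+\frac{1-\beta^{-(x_1-r_1)}}{2\sinh\lambda}\Big).
\end{equation*}
Since $x_1-r_1>\ell_1$, this differs by at most $C$ from $J\beta^{\ell_1}$,
where
\begin{equation*}
J := \frac{Z}{1-\beta^{-1}}\Big(I+\frac{1}{2\sinh\lambda}\Big).
\end{equation*}
The other vertices of $B_1$ contribute at most $CL_1$, by (N1) and
\eqref{eq:diagonal}. Together with \eqref{eq:block} and \eqref{eq:Kac}, this
shows that
\begin{equation*}
\big|E_\omega[T_1]-J\beta^{\ell_1}\big| \leq CL_1
\quad\text{and}\quad
E_\omega[T_1^2] \leq C(L_1+\beta^{\ell_1})^2.
\end{equation*}
Both $J$ and $L_1-\ell_1$ are independent of $\ell_1$, and $\E[L_1^2]<\infty$.
Conditioning on $\ell_1=m$ proves (c) with $K=\E[J]$.
\end{proof}

This finishes the proof of Theorem~\ref{Thm:critical}. Inserting the value of
$K$, with $I$ evaluated at $\lambda=\lambdacrit$, we find
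\begin{equation}\label{eq:constant}
\velcrit = \frac{2\lambdacrit\,\E[L_1]}
{(1+2\cosh\lambdacrit)\big(\E[I]+(2\sinh\lambdacrit)^{-1}\big)}.
\end{equation}

\subsection{Proof of Lemma \ref{Lem:backtracking}}\label{sec:backtracking}

\begin{proof}
For $1 \leq j<k$, let $T_{k,j}$ be the number of visits to $B_{k-j}$ during
$[H_{k-1},H_k)$. All levels in $B_{k-j}$ are at most $x_{k-1}-j$, so
$E_\omega[T_{k,j}] \leq C\beta^{-j}$ by Proposition~\ref{Prop:moments}(a). As
$\lambda<\lambdacrit$, we have $\E[L_1+\beta^{\ell_1}]<\infty$, and
\eqref{eq:Kac} gives $\E[T_{k,j}^2] \leq C\beta^{-j}$.

Fix $j$. The $T_{k,j}$, $k>j$, are independent under $P_\omega$. Erasing the
excursions below level $x_{k-j-1}$ as above, we see that the $P_\omega$-law of
$T_{k,j}$ is a fixed function of $(\omega_{k-j},\ldots,\omega_k)$. Under
$\Prob$, these variables therefore have a common mean $\mu_j \leq C\beta^{-j}$,
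and $T_{k,j}$ and $T_{k',j}$ are independent if $|k-k'|>j$. By Minkowski's
inequality in $L^2(\Prob)$,
\begin{equation*}
\bigg\|\sum_{j=1}^{N-1}\sum_{k=j+1}^N (T_{k,j}-\mu_j)\bigg\|_2
\leq \sum_{j \geq 1} \sqrt{C(2j+1)N\beta^{-j}} \leq C\sqrt N.
\end{equation*}
Further, $\sum_{j<N}(N-j)\mu_j=\mu'N+O(1)$ with $\mu' := \sum_{j \geq 1}\mu_j$.
Finally, $H_N-\sum_{k \leq N}T_k-\sum_{1 \leq j<k \leq N}T_{k,j}$ is the time
spent below level $x_0$ before $H_N$. It is bounded by the total time spent
there, which is a.s.\ finite.
\end{proof}

\end{document}
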